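\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SSS}{\mathbb S}
\newcommand{\EE}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Rothberger sets, $R$ sets and the cofinality of $\cov(\M)$]{On the additivity of Rothberger sets and $R$ sets, and the cofinality of $\cov(\M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible values of the four terms in the Bartoszy\'nski--Judah inequalities $\add(\N)\le\add(C'')\le\add(R)\le\cf(\cov(\M))$. In particular, Rothberger's property and its Borel version can have different additivities.
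\end{abstract}

\maketitle

\section{Introduction}

Bartoszy\'nski and Judah \cite{BJ95}, following \cite{BI89}, bounded the cofinality of $\cov(\M)$ from below by the additivities of three classes of small sets. We show that their inequalities are the only restrictions on the cardinals involved.

\begin{definition}
For a family $\mathcal J$ of subsets of $2^\omega$, $\add(\mathcal J)$ is the least size of a subfamily whose union is not in $\mathcal J$, $\cov(\mathcal J)$ is the least size of a subfamily with union $2^\omega$, and $\non(\mathcal J)$ is the least size of a set not in $\mathcal J$.
\end{definition}

We write $\M$ for the meager ideal and $\N$ for the null ideal. A function $g$ \emph{guesses} $x\in\omega^\omega$ if $g(n)=x(n)$ for infinitely many $n$. It guesses a set if it guesses each of its elements.

\begin{definition}
Let $X$ be a subset of $2^\omega$ or of $\omega^\omega$.
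\begin{enumerate}
\item $X$ is a \emph{Rothberger set} if one can cover $X$ by selecting one set from each term of any given sequence of open covers of $X$.
\item (Rec{\l}aw \cite{Rec}) $X$ is an \emph{$R$ set} if $\bigcup_{x\in X}(H)_x\ne2^\omega$ for each Borel set $H$ of pairs whose vertical sections $(H)_x\subseteq2^\omega$ are all meager.
\end{enumerate}
The corresponding families of subsets of $2^\omega$ are denoted by $C''$ and $R$.
\end{definition}

Rothberger's property passes to closed subsets, continuous images and countable unions, and $2^\omega$ does not have it. A set is Rothberger if and only if each of its continuous images in $\omega^\omega$ is guessed by some function.

\begin{theorem}[Bartoszy\'nski, Judah \cite{BJ95}]\label{BJ}\mbox{}
\begin{enumerate}
\item $X$ is an $R$ set if and only if each Borel image of $X$ in $\omega^\omega$ is guessed by some function, if and only if each Borel image of $X$ is Rothberger.
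\item $\add(\N)\le\add(C'')\le\add(R)\le\cf(\cov(\M))$.
\end{enumerate}
\end{theorem}

The first inequality in (2) is Carlson's. In the notation of \cite{ST}, $C''=\mathsf S_1(\mathcal O,\mathcal O)$ and $R=\mathsf S_1(\B,\B)$. The three additivities are regular and uncountable.

Our aim is to prove the converse of (2). Assume GCH, let $\kappa_1\le\kappa_2\le\kappa_3$ be regular and uncountable, and let $\lambda$ be any cardinal, regular or singular, with $\cf(\lambda)\ge\kappa_3$. Theorem \ref{main} gives a ccc extension in which
$$\add(\N)=\kappa_1,\qquad\add(C'')=\kappa_2,\qquad\add(R)=\kappa_3,\qquad\cov(\M)=\lambda .$$
At the same time, $\add(\M)$ can be given any regular value from $\kappa_1$ to $\cf(\lambda)$.

Question (4) of \cite{BJ95} asks whether $\add(C'')$ or $\add(R)$ can exceed $\add(\N)$; see also \cite{MTZ} and the survey \cite{Tsa}. The theorem includes a positive answer. Its main points, however, are that $\add(C'')<\add(R)$ is consistent and that all the values can be prescribed together.

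The closest earlier results concern strong measure zero sets. Judah and Shelah \cite{JS89} showed that their additivity can be small under MA($\sigma$-centered). Pawlikowski \cite{Paw} showed that $\aleph_1$ of them cover the line after suitable finite support iterations, and our sets $D_\alpha$ and $Y_\alpha$ below adapt his idea. Cardona, Repick\'y and Shelah \cite{CRS} separated their additivity from both $\add(\N)$ and $\mathfrak b$. Our treatment of many sets along a tower is inspired by Zdomskyy's theorem that the additivity of Menger's property is at least $\mathfrak g$ (see \cite{TZ}).

A \emph{real} is an element of $2^\omega$ or $\omega^\omega$. Borel sets are given by codes and are reinterpreted in larger models. If $M$ is a model and $A$ is a set of reals, we write
$$x\lhd_MA$$
if every open set coded in $M$ that includes $A$ contains $x$. We shall need the following form of the preservation arguments of \cite{JS90} and \cite{Bre}.

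\begin{lemma}\label{pres}\mbox{}
\begin{enumerate}
\item In $M$, let $\QQ$ have a dense subset of size at most $\theta$, and let $\dot x$ be a $\QQ$-name for a real. Then $\Vdash\dot x\lhd_MA$ for some $A\in M$ of size at most $\theta$.
\item If $\QQ$ is $\sigma$-centered and $\dot x$ names an element of $2^\omega$, then $A$ can be taken countable.
\item Let $\PP_\zeta$ be a finite support iteration with intermediate models $V_\xi$, let $\langle\zeta_n:n\in\omega\rangle$ increase to $\zeta$, and let $\dot x$ be a $\PP_\zeta$-name for a real. There are $\PP_{\zeta_n}$-names $\dot x_n$ such that $\Vdash\dot x\lhd_{V_\xi}\{\dot x_n:n\in\omega\}$ for all $\xi<\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a real $a$ an \emph{interpretation} of $\dot x$ below $q$ if for each $m$ some extension of $q$ forces $\dot x\rest m=a\rest m$. Interpretations exist below every condition. If such an $a$ lies in an open set $U$ coded in the ground model, then some extension of $q$ forces $\dot x\in U$.

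(1) Choose one interpretation below each condition of the dense set.

(2) Let $Q_n$ be one of the centered pieces. Consider the tree of those $\tau\in2^{<\omega}$ for which no member of $Q_n$ forces $\tau\not\subseteq\dot x$. Centeredness shows that it meets every level. A branch through it is an interpretation below every member of $Q_n$.

(3) Let $\dot x_n$ name an interpretation of $\dot x$ with respect to the quotient forcing over $V_{\zeta_n}$. Suppose that $q$ forces an open set $\dot U$, coded in $V_\xi$, to contain every $\dot x_n$ but not $\dot x$. Take $n$ with $\xi\le\zeta_n$ and $q\in\PP_{\zeta_n}$. In an extension $V_{\zeta_n}$ below $q$ we have $x_n\in U$. So a condition of the quotient forces $\dot x\in U$, a contradiction.
\end{proof}

\section{Towers of partial functions}

In this section we describe two forcing notions. The first bounds a tower of partial functions. The second offers ways of extending a partial function so that it guesses a given set.

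Give $\Omega=\omega\cup\{*\}$ the discrete topology, and let $I$ be $\omega$ or $k\times\omega$. We regard $p\in\Omega^I$ as a partial function with $\dom(p)=\{n:p(n)\ne*\}$. Write $p\sqsubseteq q$ if $q(n)=p(n)$ for all but finitely many $n\in\dom(p)$.

A \emph{stem} is a map $s$ from a finite set $I_s\subseteq I$ to $\Omega$. The result of overwriting $p$ by $s$ is denoted by $s*p$ and is called a \emph{finite modification} of $p$. Put
$$[s,p]=\{z\in\Omega^I:s\subseteq z\text{ and }z(n)=p(n)\text{ for all }n\in\dom(p)\setminus I_s\}.$$

\begin{definition}
A \emph{tower} is a $\sqsubseteq$-increasing sequence $\bar p=\langle p_\gamma:\gamma<\delta\rangle$ in $\Omega^\omega$ of limit length. The forcing $\QQ(\bar p)$ consists of the sets $[s,p_\gamma]$, ordered by inclusion.

An open set $O\subseteq\Omega^I$ \emph{surrounds} $p$ if it contains all finite modifications of $p$. It surrounds a set if it surrounds each element of that set.
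\end{definition}

Formally a condition is a pair $(s,\gamma)$. We identify conditions in a product of $k$ such forcings with subsets of $\Omega^{k\times\omega}$. If $p\sqsubseteq q$ and $z\in[s,p]$, then $[z\rest F,q]\subseteq[s,p]$ for all sufficiently large finite $F$. This has three consequences, for $\QQ(\bar p)$ and for finite products.
\begin{itemize}
\item Two conditions are compatible if and only if they intersect.
\item If $q$ is an upper bound of the tower, then every condition includes a set $[t,q]$, and meets every set $[t,q]$ in a relatively open set.
\item The conditions in a generic filter have exactly one common point, which is an upper bound of the tower. We call it the generic point.
\end{itemize}

\begin{lemma}\label{gen}
Let $z$ be the generic point over $M$ of $\QQ(\bar p)$, or in (1) of a finite product of such forcings.
\begin{enumerate}
\item If $B\in M$ is predense, then all finite modifications of $z$ lie in $\bigcup B$.
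\item If an open set $O$ coded in $M$ surrounds $p_\gamma$ for all large $\gamma$, then it surrounds $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a stem $s$ and a condition $[t,p]$ with $I_t\supseteq I_s$.

(1) Let $t'$ be $t$ overwritten by $s$. Choose an extension $[t'\cup t'',p']$ of $[t',p]$ that is included in a member of $B$, with $I_{t''}\cap I_t=\emptyset$. Then $[t\cup t'',p']$ extends $[t,p]$ and forces $s*z$ into that member.

(2) We may assume that $O$ surrounds $p$. Then $s*(t*p)\in O$. So $[(t*p)\rest F,p]$ forces $s*z\in O$ when the finite set $F$ is large enough.
\end{proof}

Enumerate $2^{<\omega}$ by length and then lexicographically. A \emph{partition} is a sequence $\bar J=\langle J_\sigma:\sigma\in2^{<\omega}\rangle$ of finite nonempty intervals that follow one another in this order and cover $\omega$. Forcing with finite initial segments of partitions is Cohen forcing.

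\begin{definition}\label{menu}
Let $p\in\Omega^\omega$, $g\in\omega^\omega$ and a partition $\bar J$ be given. For $S\subseteq2^{<\omega}$ define
$$q_S(n)=\begin{cases}g(n)&\text{if $p(n)=*$ and $n\in J_\sigma$ for some $\sigma\notin S$,}\\ p(n)&\text{otherwise.}\end{cases}$$
The \emph{menu} of $(p,g,\bar J)$ is the compact set $\{q_S:S\text{ meets every level of }2^{<\omega}\}$. For $\tau\in2^{<\omega}$ and $r\in2^\omega$ put
$$S_\tau=\{\sigma:\tau\subseteq\sigma\},\qquad S^r=\{r\rest j:j\in\omega\}.$$
\end{definition}

Each $q_{S^r}$ belongs to the menu. Each $q_{S_\tau}$ is a finite modification of a member of the menu. For every $r$ the sequence $\langle q_{S_{r\rest k}}:k\in\omega\rangle$ is a tower that begins with $p$. By compactness, the statement that a given open set surrounds a given menu is absolute.

\begin{lemma}\label{menulemma}
Let $p,g\in M$ and let $\bar J$ be Cohen generic over $M$. Every open set $O$ coded in $M$ that surrounds $p$ also surrounds the menu of $(p,g,\bar J)$.
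\end{lemma}

\begin{proof}
Fix a stem $s$ and a Cohen condition. We may assume that for some $k$ the condition specifies exactly the $J_\sigma$ with $|\sigma|<k$, and that these cover $I_s$. We choose $J_\sigma$ for $\sigma\in2^k$ one after another.

Suppose that the intervals before $J_\sigma$ cover $[0,m)$. As $S$ varies, $(s*q_S)\rest m$ takes finitely many values $t$, and $t*p\in O$ for each of them. Choose $m'>m$ so that, for each such $t$, every point agreeing with $t*p$ below $m'$ is in $O$. Put $J_\sigma=[m,m')$. If $\sigma\in S$, then $q_S$ agrees with $p$ on $J_\sigma$, and hence $s*q_S\in O$.

The resulting condition forces $s*q_S\in O$ for all $S$ that meet level $k$.
\end{proof}

The next lemma is the source of the difference between $C''$ and $R$. For a Rothberger set we choose from a compact family of continuum many extensions of $p$. For an $R$ set the countably many functions $q_{S_\tau}$ suffice.

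\begin{lemma}\label{guess}
Let $X\subseteq\omega^\omega$, and suppose that each $x\in X$ agrees with $g$ at infinitely many $n\notin\dom(p)$. Let $\bar J$ be any partition.
\begin{enumerate}
\item If $X$ is Rothberger, there is $r\in2^\omega$ such that $q_{S^r}$ guesses $X$.
\item If $X$ is an $R$ set, there is $r\in2^\omega$ such that each $x\in X$ is guessed by $q_{S_{r\rest k}}$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\omega^\omega$ let
$$T_x=\{\sigma:x(n)=g(n)\text{ for some }n\in J_\sigma\setminus\dom(p)\}.$$
The map $x\mapsto T_x$ is continuous, and $T_x$ is infinite for $x\in X$. If $T_x\setminus S$ is infinite, then $q_S$ guesses $x$.

(1) The set $X_m=\{x\in X:T_x\setminus2^{<m}\text{ is a chain}\}$ is closed in $X$. The map $x\mapsto\bigcup(T_x\setminus2^{<m})\in2^\omega$ is continuous on $X_m$. So the union over $m$ of the ranges of these maps is Rothberger, and omits some $r\in2^\omega$. Then $T_x\setminus S^r$ is infinite for all $x\in X$.

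(2) Let $H$ consist of the pairs $\langle x,r\rangle$ such that $T_x$ is infinite and $T_x\setminus S_{r\rest k}$ is finite for every $k$. This is a Borel set whose vertical sections have at most one point. Any $r\notin\bigcup_{x\in X}(H)_x$ is as required.
\end{proof}

\section{The values of $\add(C'')$, $\add(R)$ and $\cov(\M)$}

We now iterate the forcings of Section 2 along a tree of towers.

\begin{theorem}\label{main}
Let $\kappa_1\le\kappa_2\le\kappa_3$ and $\nu\ge\kappa_1$ be regular uncountable cardinals. Put $\mu=\max\{\kappa_3,\nu\}$, and let $\lambda$ be an infinite cardinal with $\lambda^{<\mu}=\lambda$. There is a ccc forcing which forces
\begin{gather*}
\add(\N)=\cov(\N)=\kappa_1,\qquad\add(C'')=\kappa_2,\qquad\add(R)=\kappa_3,\\
\mathfrak p=\add(\M)=\non(\M)=\nu,\qquad\cov(\M)=2^{\aleph_0}=\lambda .
\end{gather*}
\end{theorem}

\begin{proof}
Note that $\cf(\lambda)\ge\mu$. First add Cohen reals $e_i\in2^\omega$ $(i<\kappa_1)$ and $d_i\in\omega^\omega$ $(i<\nu)$, and call the resulting model $V$. It still satisfies $\lambda^{<\mu}=\lambda$. Fix a dense $G_\delta$ null set $K\subseteq2^\omega$ from the original model, and put
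$$K_i=K+e_i,\qquad L_i=\{x\in\omega^\omega:d_i\text{ guesses }x\}.$$
These are $G_\delta$ sets. Each $x\in2^\omega\cap V$ lies in all but countably many $K_i$, and each $x\in\omega^\omega\cap V$ lies in all but countably many $L_i$.

\medskip
\noindent{\bf The iteration.}
In $V$ we define a finite support iteration $\langle\PP_\rho,\dot\QQ_\rho:\rho<\lambda\rangle$, with intermediate models $V_\rho$. Along with it we define two further things.

The first is a collection of sets $D^\rho_\alpha\subseteq2^\omega$ for $\alpha<\kappa_2$. Each is an intersection of open sets coded in the models $V_{\xi+1}$, $\xi<\rho$. We start with $D^0_\alpha=2^\omega$ and take intersections at limits. The sets change only in task (b) below.

The second is a tree of \emph{nodes}, lying in $V$. Each node has a color, C or R, which it shares with its predecessors. Each node $v$ is created at some stage $\rho$, later than the stages of its predecessors, and carries a $\PP_{\rho+1}$-name for a compact set $F_v\subseteq\Omega^\omega$. A node is either a \emph{position}, with $F_v=\{p_v\}$, or a \emph{menu node}. Along any chain, the functions $p_v$ will be $\sqsubseteq$-increasing.

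Stage $0$ is trivial forcing. It creates one root of each color. The roots are positions, with $p_v$ constantly equal to $*$.

At a successor stage $\rho$ we carry out one of the following tasks. Its data are $\PP_\rho$-names and nodes created earlier.
\begin{enumerate}
\item[(a)] Add a Cohen real; or force with a given $\sigma$-linked preorder on an ordinal less than $\kappa_1$; or force with a given $\sigma$-centered preorder on an ordinal less than $\nu$.
\item[(b)] Given $\alpha<\kappa_2$ and open sets $U_{n,m}\subseteq2^\omega$ $(n,m\in\omega)$, add a Cohen real $c\in\omega^\omega$. If $V_\rho\cap D^\rho_\alpha\subseteq\bigcup_mU_{n,m}$ for every $n$, put $D^{\rho+1}_\alpha=D^\rho_\alpha\cap\bigcup_nU_{n,c(n)}$.
\item[(c)] Given a position $v$ and $g\in\omega^\omega$, add a Cohen generic partition $\bar J$. Create a menu node $w$ immediately above $v$, and let $F_w$ be the menu of $(p_v,g,\bar J)$.
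\item[(d)] Given a menu node $w$ and $r\in2^\omega$, force with $\QQ(\bar q)$. Here, in the notation of the menu at $w$, $\bar q=\langle q_{S_{r\rest k}}:k\in\omega\rangle$ if the color is R, and $\bar q$ is the $\omega$-sequence with constant value $q_{S^r}$ if the color is C. Create a position $v$ immediately above $w$, and let $p_v$ be the generic point.
\end{enumerate}

At a limit stage $\rho$, let $\B_\rho\in V$ be the set of all downward closed chains $b$ of nodes such that
\begin{itemize}
\item the stages of the nodes of $b$ form a cofinal subset of $\rho$;
\item $b$ has length less than $\kappa_2$ if its color is C, and less than $\kappa_3$ if its color is R.
\end{itemize}
We call these chains \emph{branches}. Let $\QQ(b)$ be the forcing for the tower $\langle p_v:v\in b\text{ a position}\rangle$. The iterand $\QQ_\rho$ is the finite support product of the $\QQ(b)$, $b\in\B_\rho$. For each $b$ we create one position whose set of predecessors is $b$. Its function is the generic point of $\QQ(b)$.

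Lemma \ref{good} will show inductively that each $\PP_\rho$ is ccc. Since $\lambda^{<\mu}=\lambda$, at each stage there are then at most $\lambda$ nodes, branches, conditions and tasks. By bookkeeping we arrange that each task, once its data exist, is carried out at $\lambda$ many stages, cofinal in $\lambda$.

The genericity of $c$ in (b) gives, by induction on $\rho'$,
\begin{equation}\label{stable}
V_\rho\cap D^\rho_\alpha\subseteq D^{\rho'}_\alpha\qquad\text{for }\rho\le\rho'.
\end{equation}

Well-order each $\B_\rho$ and view the product as adding its factors in that order. This well-orders the nodes by their time of creation. For a node $w$ other than a root, let $M_w$ be the model just before the generic object of $w$ is added.

For an R-colored menu node $w$ let $F'_w=\{q_{S_\tau}:\tau\in2^{<\omega}\}$. For an R-colored position let $F'_w=F_w$.

\begin{lemma}\label{one}
Let $v<w$ be nodes, and let $O$ be an open set coded in $M_w$. If $O$ surrounds $F_u$ whenever $v\le u<w$, then $O$ surrounds $F_w$. For color R the same holds with $F'$ in place of $F$.
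\end{lemma}

\begin{proof}
For a menu node use Lemma \ref{menulemma}. For a position use Lemma \ref{gen}(2). In task (d) with color R, the terms of the tower belong to the set $F'$ of the preceding menu node.
\end{proof}

Apply this inductively to the open sets $\{z:z\text{ takes the value $*$ at least $m$ times}\}$. It follows that the complement of $\dom(p_v)$ is infinite for every position $v$.

\begin{lemma}\label{many}
Let $b_1,\dots,b_k\in\B_\zeta$, and let $v_j\in b_j$ be distinct positions of the same stage $\varepsilon$. Let $w_j\in b_j$ be positions with $w_j\ge v_j$. Put $p=(p_{v_1},\dots,p_{v_k})$ and $p'=(p_{w_1},\dots,p_{w_k})$.
\begin{enumerate}
\item Every open set coded in $V_{\varepsilon+1}$ that surrounds $p$ also surrounds $p'$.
\item Suppose that all $b_j$ have color R. Let $\Phi$, coded in $V_{\varepsilon+1}$, be a continuous map from a $G_\delta$ subset of $\Omega^{k\times\omega}$ to $2^\omega$. If $\Phi$ is defined, with values in $D^\zeta_\alpha$, at all finite modifications of $p$, then the same holds for $p'$.
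\end{enumerate}
\end{lemma}

\begin{proof}
We allow the $w_j\ge v_j$ to be arbitrary nodes of $b_j$, and argue by induction on the last created of the nodes $w_j\ne v_j$. For notational convenience suppose that this node is $w_1$. The nodes $w_j$ are distinct, since the $v_j$ are incomparable. Hence $M_{w_1}$ includes $V_{\varepsilon+1}$ and contains codes for $F_{w_2},\dots,F_{w_k}$. The induction hypothesis applies to $(u,w_2,\dots,w_k)$ whenever $v_1\le u<w_1$.

(1) Let $O$ be the open set. We show that it surrounds $F_{w_1}\times\dots\times F_{w_k}$. Fix stems $s_2,\dots,s_k$ and put
$$O'=\{z:(z,s_2*q_2,\dots,s_k*q_k)\in O\text{ for all }q_2\in F_{w_2},\dots,q_k\in F_{w_k}\}.$$
By compactness $O'$ is open and coded in $M_{w_1}$. By induction it surrounds $F_u$ for $v_1\le u<w_1$. By Lemma \ref{one} it surrounds $F_{w_1}$.

(2) We prove the conclusion for every member of $F'_{w_1}\times\dots\times F'_{w_k}$. Let $\xi$ be the stage of $w_1$. Fix finite modifications $z_j$ of members of $F'_{w_j}$, for $j\ge2$. They belong to $M_{w_1}$. Therefore
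$$\{z:\Phi(z,z_2,\dots,z_k)\text{ is defined and belongs to }D^\xi_\alpha\}$$
is an intersection of open sets coded in $M_{w_1}$. By induction and Lemma \ref{one}, each of these open sets surrounds $F'_{w_1}$.

Thus for every finite modification $z$ of a member of $F'_{w_1}$, the real $\Phi(z,z_2,\dots,z_k)$ lies in $D^\xi_\alpha$. This real belongs to $V_{\xi+1}$, and $D^{\xi+1}_\alpha=D^\xi_\alpha$ because stage $\xi$ creates a node. By \eqref{stable} it lies in $D^\zeta_\alpha$.
\end{proof}

The reflection argument in the next proof is in the spirit of the oracle chain condition \cite[Chapter IV]{She}.

\begin{lemma}\label{prod}
Suppose that $\cf(\zeta)>\omega$ and $\PP_\zeta$ is ccc. Let $b_1,\dots,b_k\in\B_\zeta$ be distinct. In $V_\zeta$ the forcing $Q=\prod_j\QQ(b_j)$ is ccc. For each $Q$-name $\dot x$ for a real there is a countable set $A\in V_\zeta$ such that:
\begin{enumerate}
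\item $\Vdash\dot x\lhd_VA$;
\item if all $b_j$ have color R, $\dot x$ names an element of $2^\omega$ and $A\subseteq D^\zeta_\alpha$, then $\Vdash\dot x\in D^\zeta_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_j|\varepsilon$ be the set of nodes of $b_j$ with stage less than $\varepsilon$. There is a club $E\subseteq\zeta$ in $V$ such that for $\varepsilon\in E$ the chains $b_j|\varepsilon$ are distinct members of $\B_\varepsilon$. The next node of $b_j$ after $b_j|\varepsilon$ is then the position created for $b_j|\varepsilon$ at stage $\varepsilon$. Let $p^\varepsilon\in\Omega^{k\times\omega}$ be the tuple of functions at these $k$ positions.

The point $p^\varepsilon$ is generic over $V_\varepsilon$ for the suborder $Q_\varepsilon=\prod_j\QQ(b_j|\varepsilon)$ of $Q$. The conditions $[s,p^\varepsilon]$, $\varepsilon\in E$, are dense in $Q$. Lemma \ref{many} applies to $p^\varepsilon$ and $p^{\varepsilon'}$ whenever $\varepsilon\le\varepsilon'$ are in $E$.

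For fixed $\varepsilon\in E$ and a stem $s$, let $\pi_s:\Omega^{k\times\omega}\to[s,p^\varepsilon]$ be the retraction that overwrites the coordinates prescribed by $[s,p^\varepsilon]$. If $\varepsilon'\ge\varepsilon$ is in $E$, then $\pi_s$ sends finite modifications of $p^{\varepsilon'}$ to finite modifications of $p^{\varepsilon'}$. Moreover, each such modification is fixed by some $\pi_s$.

\smallskip
\noindent{\it Claim.} If $\varepsilon\le\varepsilon'$ are in $E$ and $B\in V_\varepsilon$ is predense in $Q_\varepsilon$, then all finite modifications of $p^{\varepsilon'}$ lie in $\bigcup B$. In particular, $B$ is predense in $Q$.

\smallskip
Indeed, $\pi_s^{-1}(\bigcup B)$ is open and coded in $V_{\varepsilon+1}$. It surrounds $p^\varepsilon$ by Lemma \ref{gen}(1), and so it surrounds $p^{\varepsilon'}$ by Lemma \ref{many}(1). Since $s$ is arbitrary, the first assertion follows. The second holds because $[s,p^{\varepsilon'}]$ contains $s*p^{\varepsilon'}$, and intersecting conditions are compatible.

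\smallskip
We check the ccc. If $\cf(\zeta)>\omega_1$, then any $\aleph_1$ conditions lie in a single $Q_\varepsilon$. Each of them has an extension $[s,p^\varepsilon]$, and there are only countably many stems.

Suppose that $\cf(\zeta)=\omega_1$, and let $\dot W$ be a $\PP_\zeta$-name for a maximal antichain of $Q$. Fix a club $E'\subseteq E$ of order type $\omega_1$. For each $\varepsilon\in E'$ and each stem $s$, choose a countable maximal antichain of $\PP_\zeta$ whose elements decide a member of $\dot W$ compatible with $[s,p^\varepsilon]$. By closing off we find a limit point $\delta<\zeta$ of $E'$ such that, for $\varepsilon\in E'\cap\delta$, these antichains lie in $\PP_\delta$ and the decided members lie in $Q_\delta$. The members selected by the generic filter form a countable set $B\subseteq W$, which belongs to $V_\delta$ and is predense in $Q_\delta$. By the claim $B$ is predense in $Q$, so $W=B$.

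Now let $\dot x$ be given. For each $n$ take a maximal antichain $B_n\subseteq Q$ deciding $\dot x\rest n$. Choose $\varepsilon\in E$ such that all $B_n$ are included in $Q_\varepsilon$, and the sequence of the $B_n$ together with the decided values belongs to $V_\varepsilon$. Each $B_n$ is predense in $Q_\varepsilon$.

A point $z\in\bigcap_n\bigcup B_n$ lies in exactly one member of each $B_n$. The values decided by these members cohere and define a real $\Phi(z)$. By the claim, $\Phi$ is defined at all finite modifications of $p^{\varepsilon'}$, for $\varepsilon'\in E\setminus\varepsilon$. Each $\Phi\circ\pi_s$ is a continuous map with $G_\delta$ domain, coded in $V_{\varepsilon+1}$. Put
$$A=\{\Phi(z):z\text{ is a finite modification of }p^\varepsilon\}.$$

Let $U\supseteq A$ be an open set coded in $V$. Then $(\Phi\circ\pi_s)^{-1}(U)$ is an intersection of open sets coded in $V_{\varepsilon+1}$, each of which surrounds $p^\varepsilon$. Applying Lemma \ref{many}(1) for every $s$, we obtain
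\begin{equation}\label{inU}
\Phi(t*p^{\varepsilon'})\in U\qquad\text{for all stems $t$ and all }\varepsilon'\in E\setminus\varepsilon .
\end{equation}
Under the hypotheses of (2), Lemma \ref{many}(2) gives \eqref{inU} for each of the open sets $U$ whose intersection defines $D^\zeta_\alpha$.

It remains to see that \eqref{inU} implies $\Vdash\dot x\in U$. Given a condition $[t,p^{\varepsilon'}]$ with $\varepsilon'\ge\varepsilon$, put $z=t*p^{\varepsilon'}$. Choose $n$ such that all reals extending $\Phi(z)\rest n$ lie in $U$. The member of $B_n$ that contains $z$ is compatible with the given condition and forces $\dot x\in U$.
\end{proof}

\begin{lemma}\label{good}
For every $\rho\le\lambda$ the forcing $\PP_\rho$ is ccc, and in $V_\rho$:
\begin{enumerate}
\item each $x\in2^\omega$ lies in $K_i$ for all but fewer than $\kappa_1$ indices $i$;
\item each $x\in\omega^\omega$ lies in $L_i$ for all but fewer than $\nu$ indices $i$;
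\item each $x\in2^\omega$ lies in $D^\rho_\alpha$ for all but fewer than $\kappa_2$ indices $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\rho$. All the sets in question are intersections of open sets. If $x\lhd_MA$ and these open sets are coded in $M$, then every exceptional index for $x$ is exceptional for some member of $A$. Since $\kappa_1$, $\nu$ and $\kappa_2$ are regular, each clause passes to $x$ when $|A|$ is less than the cardinal in that clause.

Let $\rho$ be a limit ordinal. The ccc passes to $\PP_\rho$. If $\cf(\rho)>\omega$, every real of $V_\rho$ appears earlier, and we use \eqref{stable}. If $\cf(\rho)=\omega$, we use Lemma \ref{pres}(3) and \eqref{stable}.

Next consider the forcing of a task. It has size less than $\kappa_1$, or it is $\sigma$-centered of size less than $\nu$. In the first case Lemma \ref{pres}(1) preserves all three clauses. In the second case Lemma \ref{pres}(2) preserves (1) and (3), and Lemma \ref{pres}(1) preserves (2). Task (b) changes only one set $D^\rho_\alpha$, so it adds at most one exceptional index.

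Finally consider the product $\QQ_\zeta$ at a limit stage $\zeta$. It is enough to treat finite subproducts. Indeed, if they are all ccc then so is the product. Each real is then added by a countable subproduct, to which Lemma \ref{pres}(3) applies over $V_\zeta$.

If $\cf(\zeta)=\omega$, a finite subproduct has a countable dense subset. If $\cf(\zeta)>\omega$, Lemma \ref{prod} gives the ccc and clauses (1) and (2). For (3), force first with the R-colored factors and use Lemma \ref{prod}(2). The product of the remaining factors has size less than $\kappa_2$, so Lemma \ref{pres}(1) applies to it.
\end{proof}

We now compute the cardinals in $V_\lambda$. As $\cf(\lambda)\ge\mu$, any set of fewer than $\mu$ reals appears at a stage before $\lambda$.

\begin{lemma}
In $V_\lambda$ we have $\add(\N)=\cov(\N)=\kappa_1$, $\mathfrak p=\add(\M)=\non(\M)=\nu$ and $\add(C'')\le\kappa_2$.
\end{lemma}

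\begin{proof}
Task (a) gives Martin's axiom for $\sigma$-linked posets of size less than $\kappa_1$ and fewer than $\kappa_1$ dense sets. It gives the same for $\sigma$-centered posets, with $\nu$ in place of $\kappa_1$. Hence $\add(\N)\ge\kappa_1$ and $\mathfrak p\ge\nu$.

The null sets $K_i$ cover $2^\omega$ by Lemma \ref{good}, so $\cov(\N)\le\kappa_1$. Recall that $\non(\M)$ is the least size of a family in $\omega^\omega$ such that every function is guessed by one of its members \cite[Section 2.4]{book}. The sets $L_i$ cover $\omega^\omega$, so $\non(\M)\le\nu$. The first two assertions now follow from $\add(\N)\le\cov(\N)$ and $\mathfrak p\le\add(\M)\le\non(\M)$.

The sets $D_\alpha=D^\lambda_\alpha$, $\alpha<\kappa_2$, cover $2^\omega$ by Lemma \ref{good}. We show that each is Rothberger. Let $\{U_{n,m}:m\in\omega\}$, $n\in\omega$, be open covers of $D_\alpha$. Task (b) is carried out for $\alpha$ and these covers at some stage $\rho$. By \eqref{stable} they all cover $V_\rho\cap D^\rho_\alpha$. Therefore $D_\alpha\subseteq\bigcup_nU_{n,c(n)}$, where $c$ is the real added at that stage.
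\end{proof}

\begin{lemma}
In $V_\lambda$ we have $\add(C'')\ge\kappa_2$ and $\add(R)\ge\kappa_3$.
\end{lemma}

\begin{proof}
Let $\theta$ be infinite. Let $\dot X_\gamma$, $\gamma<\theta$, be names for subsets of $\omega^\omega$, and suppose that one of the following holds:
\begin{itemize}
\item $\theta<\kappa_2$ and the sets are forced to be Rothberger;
\item $\theta<\kappa_3$ and the sets are forced to be $R$ sets.
\end{itemize}
It suffices to show that one function guesses their union. This is because the two properties are preserved by continuous and by Borel maps respectively, and are characterized by the guessing of such images.

Working in $V$, we choose increasing positions $v_\gamma$, $\gamma\le\theta$, such that $p_{v_{\gamma+1}}$ is forced to guess $\dot X_\gamma$. Their color is C in the first case and R in the second. Let $v_0$ be the root.

Suppose that $v_\gamma$ is given. The set $X_\gamma$ is Rothberger, and $\dom(p_{v_\gamma})$ is co-infinite. So there is a name $\dot g$ for a function that agrees with each element of $X_\gamma$ infinitely often outside $\dom(p_{v_\gamma})$. Task (c) for $v_\gamma$ and $\dot g$ produces a menu node $w$. Let $\dot r$ name a real given for this menu by Lemma \ref{guess}(1) or (2), according to the case. Task (d) for $w$ and $\dot r$ produces the position $v_{\gamma+1}$. Its function is an upper bound of the tower used in that task, so it guesses $X_\gamma$.

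At a limit $\delta\le\theta$, the nodes chosen so far form a downward closed chain of length $\delta$. The supremum $\zeta$ of their stages is less than $\lambda$, and the chain belongs to $\B_\zeta$. Let $v_\delta$ be the position created for it.

Finally, $p_{v_\theta}$ is an upper bound of all the $p_{v_{\gamma+1}}$. After replacing $*$ by $0$, it is an element of $\omega^\omega$ that guesses $\bigcup_\gamma X_\gamma$.
\end{proof}

For the two remaining computations, split each product $\QQ_\zeta$ into its factors. This presents $\PP_\lambda$ as a ccc finite support iteration $\langle\SSS_\xi:\xi\le\Lambda\rangle$ with $\cf(\Lambda)=\cf(\lambda)$. Denote its intermediate models by $V^\xi$. Each iterand has its underlying set in $V$. It either has size less than $\kappa_3$, or is $\sigma$-centered of size less than $\nu$. We use conditions whose values are elements of these underlying sets.

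Call $\xi$ a \emph{Cohen coordinate} if it performs the first option of task (a), and let $c_\xi\in2^\omega$ be the real it adds. Fix nice names for the orderings of all the iterands, using check names at the Cohen coordinates. Call $Z\subseteq\Lambda$ \emph{closed} if for each $\xi\in Z$ all conditions occurring in the $\xi$-th name have support in $Z$.

Unions of closed sets are closed, and so are initial segments of $\Lambda$. By the usual induction, the conditions supported in a closed set $Z$ form a complete subforcing. Let $V^Z$ be the corresponding model. Every real belongs to $V^Z$ for some closed $Z$ of size less than $\mu$. If $\xi\notin Z$ is a Cohen coordinate, then $Z\cup\{\xi\}$ is closed, and its forcing is the product of the forcing of $Z$ with Cohen forcing. So $c_\xi$ is Cohen over $V^Z$.

\begin{lemma}
In $V_\lambda$ we have $\cov(\M)=2^{\aleph_0}=\lambda$.
\end{lemma}

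\begin{proof}
Counting names gives $2^{\aleph_0}\le\lambda$. Fewer than $\lambda$ meager Borel sets are all coded in some $V^Z$ with $Z$ closed and $|Z|<\lambda$. There are $\lambda$ Cohen coordinates, so one of them lies outside $Z$. Its real avoids all these sets.
\end{proof}

\begin{lemma}
In $V_\lambda$ we have $\add(R)\le\kappa_3$.
\end{lemma}

\begin{proof}
In $V$, choose pairwise disjoint sets $C_\alpha$, $\alpha<\kappa_3$, of Cohen coordinates, each cofinal in $\Lambda$. Put
$$Y_\alpha=\{y\in\omega^\omega:c_\xi\text{ is Cohen over }V^\xi[y]\text{ for every }\xi\in C_\alpha\}.$$
Any Borel set $H$ with meager sections is coded in $V^\xi$ for some $\xi\in C_\alpha$. Then $c_\xi\notin(H)_y$ for all $y\in Y_\alpha$. Thus each $Y_\alpha$ is an $R$ set. We show that no $f\in\omega^\omega$ guesses $\bigcup_\alpha Y_\alpha$.

\smallskip
\noindent{\it Case 1: $\nu\le\kappa_3$.} Let $y(n)=f(n)+1$. Take a closed set $Z$ of size less than $\kappa_3$ with $y\in V^Z$, and choose $\alpha$ with $C_\alpha\cap Z=\emptyset$. For $\xi\in C_\alpha$ the set $\xi\cup Z$ is closed and does not contain $\xi$. Hence $c_\xi$ is Cohen over $V^{\xi\cup Z}\supseteq V^\xi[y]$. So $y\in Y_\alpha$, and $f$ does not guess $y$.

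\smallskip
\noindent{\it Case 2: $\nu>\kappa_3$.} We use the compactness argument for eventually different forcing from \cite{Mil}. First note the following.
\begin{itemize}
\item[$(\dagger)$] Let $\eta\le\eta'\le\Lambda$, and let $\dot x$ be an $\SSS_{\eta'}$-name for an element of $2^\omega$. There is a set of fewer than $\kappa_3$ many $\SSS_\eta$-names whose set of values $A$ is forced to satisfy $\dot x\lhd_{V^\eta}A$.
\end{itemize}
This is proved by induction on $\eta'$. At a successor apply Lemma \ref{pres}(1) or (2), and at a limit of countable cofinality apply Lemma \ref{pres}(3). In both cases, then apply the induction hypothesis to each of the resulting reals and use the regularity of $\kappa_3$. At a limit of uncountable cofinality the name is equivalent to an earlier one. Statement $(\dagger)$ also applies to finite powers of the compact space $(\omega+1)^\omega$, since they are homeomorphic to $2^\omega$.

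In $V$ take $N\prec H(\chi)$, for a large $\chi$, with $|N|<\kappa_3$ and $\alpha=N\cap\kappa_3\in\kappa_3$. Let $N$ contain the iteration, the sequence $\langle C_\beta:\beta<\kappa_3\rangle$ and a name for $f$. Then $C_\alpha\cap N=\emptyset$. Every element of $N$ of size less than $\kappa_3$ is a subset of $N$.

Let $A$ be the set of values of the names in $N$ for elements of $(\omega+1)^\omega$. Let $\EE_A$ consist of the pairs $(s,F)$ with $s\in\omega^{<\omega}$ and $F\subseteq A$ finite. The pair $(t,F')$ extends $(s,F)$ if $s\subseteq t$, $F\subseteq F'$, and $t(n)\ne x(n)$ whenever $x\in F$ and $|s|\le n<|t|$. This forcing is $\sigma$-centered and has size at most $|N|<\nu$. So by task (a) it is the iterand at some coordinate $\rho$. Its generic real $y$ is not guessed by $f$, because $f\in A$.

We show that $y\in Y_\alpha$. Let $\xi\in C_\alpha$. If $\xi>\rho$, then $y\in V^\xi$ and there is nothing to prove. So assume that $\xi<\rho$. Let $A'\subseteq A$ be the set of values of those names that belong to $N$ and are $\SSS_\beta$-names for some $\beta\in N\cap\xi$. Then $A'\in V^\xi$. We claim that
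\begin{equation}\label{tuple}
\bar x\lhd_{V^{\xi+1}}(A')^k\qquad\text{for all $k\ge1$ and }\bar x\in A^k .
\end{equation}
Let $\eta\le\Lambda$ be the least ordinal of $N$ above $\xi$. Since $N\cap\eta\subseteq\xi$, the ordinal $\eta$ is a limit of uncountable cofinality. Apply $(\dagger)$ inside $N$ to $\eta$, $\Lambda$ and a name for $\bar x$. All the resulting $\SSS_\eta$-names belong to $N$. Each is equivalent to an $\SSS_\beta$-name in $N$ for some $\beta\in N\cap\eta\subseteq\xi$, so its value lies in $(A')^k$. As $V^{\xi+1}\subseteq V^\eta$, this proves \eqref{tuple}.

Let $D\in V^{\xi+1}$ be dense in $\EE_{A'}$, and let $(s,\{x_1,\dots,x_k\})\in\EE_A$ with $k\ge1$. Let $O$ be the set of tuples $\bar z\in((\omega+1)^\omega)^k$ for which some $(t,F')\in D$ satisfies
$$s\subseteq t\quad\text{and}\quad t(n)\ne z_i(n)\text{ whenever }i\le k\text{ and }|s|\le n<|t|.$$
This set is open and coded in $V^{\xi+1}$. It includes $(A')^k$ because $D$ is dense. By \eqref{tuple} it contains $(x_1,\dots,x_k)$. Hence the given condition is compatible with a member of $D$.

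Thus $D$ is predense in $\EE_A$, and so $y$ is $\EE_{A'}$-generic over $V^{\xi+1}=V^\xi[c_\xi]$. Since $\EE_{A'}\in V^\xi$, the product lemma shows that $c_\xi$ is Cohen over $V^\xi[y]$.
\end{proof}

The last four lemmas give all the values stated in Theorem \ref{main}.
\end{proof}

As a consequence we obtain the converse of Theorem \ref{BJ}(2).

\begin{corollary}
Assume GCH. For cardinals $\kappa_1,\kappa_2,\kappa_3,\lambda$ the following are equivalent:
\begin{enumerate}
\item in some cofinality-preserving forcing extension, $\add(\N)=\kappa_1$, $\add(C'')=\kappa_2$, $\add(R)=\kappa_3$ and $\cov(\M)=\lambda$;
\item the $\kappa_i$ are regular and $\aleph_1\le\kappa_1\le\kappa_2\le\kappa_3\le\cf(\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{BJ} and the regularity of the additivities give (1)$\to$(2). For the converse, GCH yields $\lambda^{<\kappa_3}=\lambda$, and we apply Theorem \ref{main} with $\nu=\kappa_1$.
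\end{proof}

\medskip
\noindent{\bf Remarks and questions}
\medskip

(1) All three inequalities can be strict at once. For example, $\add(\N)=\aleph_1$, $\add(C'')=\aleph_2$ and $\add(R)=\aleph_3$ are consistent with $\cov(\M)=\aleph_4$, and also with $\cov(\M)=\aleph_{\omega_4}$.

(2) Take $\kappa_1=\kappa_2=\aleph_1$ and $\kappa_3=\nu=\lambda=\aleph_2$. In the resulting model $\mathfrak p=2^{\aleph_0}=\aleph_2$. The Cantor space is a union of $\aleph_1$ Rothberger sets, while every union of $\aleph_1$ many $R$ sets is an $R$ set.

(3) The additional parameter $\nu=\add(\M)$ is at most $\cf(\lambda)$ in Theorem \ref{main}. The theorem therefore says nothing about $\add(\M)>\cf(\cov(\M))$, which is the subject of question (1) in \cite{BJ95}.

(4) In all our models $\non(\M)\le\cov(\M)$. Is $\add(C'')<\add(R)$ consistent with $\cov(\M)<\non(\M)$?

\end{document}
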